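\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\begin{document}

\title[Radiation domination for scalar fields]
{Radiation domination for self-interacting\\ scalar fields in an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field on the three-torus with potential $\phi^{2n}$, coupled to the scale factor by the spatially averaged Friedmann equation, is shown to become radiation dominated for every integer $n\ge2$ and for nonconstant data of any size. Its averaged equation of state tends to $1/3$, whereas for constant data the limit is $(n-1)/(n+1)$. The same is shown for the flattened potentials of inflationary cosmology when the data are nearly constant. This confirms, for integer exponents, a prediction that Lozanov and Amin drew from lattice simulations. For $n>3$ the monomial equation is energy-supercritical, and the result applies to all global classical solutions and to the weak solutions obtained by truncating the potential. The main step is to show that energy cannot remain in small nonlinear lumps. We do this by combining compensated integrability with a stopping time argument.
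\end{abstract}


\maketitle

\section{Introduction}

We study the late-time behavior of a real scalar field in a universe whose expansion is driven by the field itself. The model is the Cauchy problem
\begin{equation}\label{FKG}\tag{FKG}
\left\{
\begin{aligned}
&\phi_{tt}+3H\phi_t-a^{-2}\Delta\phi+V'(\phi)=0\\
&H:=a_t/a=\sqrt{\rho/3}\\
&(a,\phi,\phi_t)|_{t=0}=(a_0,\phi_0,\phi_1)
\end{aligned}
\right.
\end{equation}
on $\T^3=\R^3/2\pi\mathbb Z^3$. Here $a(t)>0$ is the scale factor and $V\ge0$ is the potential. With $\av{\cdot}$ denoting the mean over $\T^3$, the energy density and the pressure are
\[
\rho:=\big\langle \tfrac12\phi_t^2+\tfrac1{2a^2}|\nabla\phi|^2+V(\phi)\big\rangle,
\qquad
p:=\big\langle \tfrac12\phi_t^2-\tfrac1{6a^2}|\nabla\phi|^2-V(\phi)\big\rangle .
\]
This is the system that lattice simulations of the period after inflation discretize \cite{FT}; the size of the box is encoded in $a_0$. We always assume $\rho(0)>0$. A solution is \emph{classical} if $\phi\in C^2$, and \emph{homogeneous} if $\phi_0$ and $\phi_1$ are constants. Norms on $\T^3$ refer to the normalized measure.

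The \emph{equation of state} $w:=p/\rho$ governs the dilution of energy through the identity
\begin{equation}\label{eos}
\frac{d\log(a^4\rho)}{d\log a}=1-3w .
\end{equation}
Since $w$ oscillates rapidly, one considers its average over an $e$-fold of expansion,
\[
\overline w(s):=\int_{s\le\log a\le s+1}w\ d\log a .
\]
We call a global solution \emph{radiation dominated} if $a^4\rho$ converges to a limit $R\in(0,\infty)$. By \eqref{eos} and the equation for $a$, such a solution satisfies
\begin{equation}\label{radiation}
\lim_{s\to\infty}\overline w(s)=\tfrac13,\qquad
\lim_{t\to\infty}t^{-1/2}a(t)=(4R/3)^{1/4}.
\end{equation}

The basic examples are the monomial potentials
\begin{equation}\label{monomial}
V(\phi)=\frac{|\phi|^{2n}}{2n}.
\end{equation}
Their homogeneous solutions obey an ODE and are well understood. Turner \cite{Turner} found that $\overline w\to(n-1)/(n+1)$, so that $\rho$ decays like $a^{-6n/(n+1)}$. Rigorous treatments were given by Rendall \cite{Rendall} and by Alho, Hell and Uggla \cite{AHU}.

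Lozanov and Amin \cite{LA1}, \cite{LA2} predicted that inhomogeneities overturn Turner's law. From a Floquet analysis and from simulations of \eqref{FKG} they concluded that $\overline w\to1/3$ whenever $V$ behaves like $|\phi|^{2n}$ near its minimum with $n>1$, whatever the value of $n$. We know of no earlier proof of this for any $n>2$. The rigorous work that we know of on inhomogeneous fields in decelerating universes concerns other regimes: linear waves \cite{Haghshenas}, small solutions on a prescribed background \cite{EM}, or the Einstein equations with an exponential potential, in which the field does not oscillate \cite{Bernhardt}.

Here we prove the prediction for all integers $n\ge2$, which are the exponents that occur at a degenerate minimum of an analytic potential. For monomials the data may be arbitrarily large, and every real $n\ge3$ is allowed as well.

\subsection{Results for monomial potentials.}

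We measure the inhomogeneity of the data by
\[
\mathcal I:=\|\nabla\phi_0\|_2^2+\|\phi_1-\av{\phi_1}\|_2^2+\av{V(\phi_0)}-V(\av{\phi_0}).
\]
For convex $V$ this is nonnegative, and it vanishes only for constant data.

\begin{theorem}\label{thm:main}
Let $V$ be given by \eqref{monomial}, where $n=2$ or $n$ is a real number $\ge3$. Then every global classical solution of \eqref{FKG} which is not homogeneous is radiation dominated.

More precisely, for every global classical solution there is a number $R\ge0$ such that
\begin{equation}\label{rate}
|a^4\rho-R|\le Ca^{-\delta}\quad\text{for all }t\ge0.
\end{equation}
If $n=2$ then $R>0$, while if $n\ge3$ then
\begin{equation}\label{twosided}
C^{-1}\mathcal I\le R\le C\,\mathcal I .
\end{equation}
Here $\delta>0$ depends only on $n$, and $C$ depends only on $n$ and on an upper bound for $\rho(0)+a_0+a_0^{-1}$. For $n=2$ and $n=3$, all smooth data give rise to global classical solutions.
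\end{theorem}

The case $n=2$ is easy, and reflects the conformal invariance of the cubic wave equation. For $n>2$ there is a familiar heuristic. Split $\phi$ into its mean, the \emph{condensate}, and a \emph{fluctuation}. If the fluctuation is a free wave, its energy decays like $a^{-4}$, and so it outlasts the condensate. To make this rigorous one must exclude two ways in which the fluctuation could lose its energy. First, it could return the energy to the condensate. For $n=3$ the direct bound on this exchange just fails to be integrable in time, and we remove the leading part by a normal form.

The second is more serious. For $n>3$ the field equation is energy-supercritical, and the gradient energy does not control the potential energy. At any time, however late, the fluctuation may consist of small lumps of large amplitude in which the two are comparable. If this state persisted, $a^4\rho$ would decay like a power of $a$, as it does for the condensate. The Morawetz inequality \cite{Morawetz} forbids a lump that stays near one point, but it does not by itself forbid a multitude of short-lived lumps spread over the torus.

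Lemma \ref{weaklemma} below shows that lumps carry little energy on time average. It rests on Serre's compensated integrability inequality for positive tensors with controlled divergence \cite{Serre1}. As Serre points out \cite[\S4.1]{Serre2}, the stress-energy tensor of a wave is not positive. We find that it becomes positive, up to a bounded error, once the contribution of the low frequencies is subtracted and the rest is averaged. This limits concentration between two given scales, and a stopping time argument then reaches all smaller scales. Time-averaged decay estimates with no preferred center were obtained by other means by Lindblad and Tao \cite{LT} in one dimension and by Dodson \cite{Dodson} for the critical power. For the general principle that such positivity constraints prevent concentration, see \cite{GRS}.

The lemma is proved in Section \ref{sec:weak}, and Theorem \ref{thm:main} in Sections \ref{sec:apriori}--\ref{sec:fluct}.

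For $n>3$ we have no global regularity theorem at our disposal, so we also treat weak solutions. In the manner of Strauss \cite{Strauss}, we construct them from the truncated potentials
\begin{equation}\label{truncated}
V_j(y):=\frac{|y|^{2n}}{2n}\,(1+y^2/j^2)^{2-n},\qquad j\ge1 .
\end{equation}

\begin{theorem}\label{thm:weak}
Let $V$ be given by \eqref{monomial} with $n\ge3$, and let $(\phi_0,\phi_1)$ be any nonzero element of $(H^1\cap L^{2n})\times L^2$. Let $(a_j,\phi_j)$ solve \eqref{FKG} with potential $V_j$, with $a_j(0)=a_0$, and with smooth data converging to $(\phi_0,\phi_1)$ in this space. Then these solutions are global, and a subsequence converges in $C^1_{\rm loc}\times C^0_{\rm loc}L^2$.

Every such limit $(a,\phi)$ solves the field equation with potential $V$ and the given data in the sense of distributions. It satisfies $3H^2=\lim\rho_j\ge\rho$, and
\[
|3a^4H^2-R|\le Ca^{-\delta}
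\]
for some $R$ obeying \eqref{twosided}. In particular, $t^{-1/2}a(t)$ has a positive limit unless the data are constant.
\end{theorem}

The difference $3H^2-\rho$ is the energy, if any, that escapes to infinite frequency in the limit. We do not claim that it vanishes. Theorem \ref{thm:weak} is proved in Section \ref{sec:weaksol}.

\subsection{Results for flattened potentials.}

The simulations of \cite{LA1} start from a condensate with small fluctuations. They use the potentials $V=\Lambda^4\tanh^{2n}(|\phi|/M)$, which level off away from the origin. For data of this kind the shape of $V$ away from its minimum hardly matters.

\begin{theorem}\label{thm:near}
Let $V\ge0$ be smooth, with $V(y)=c_0y^{2n}+O(|y|^{2n+1})$ near $0$ for some $c_0>0$ and some integer $n\ge2$. If $n=2$, assume also that $V''$ is bounded and that $\inf_{|y|\ge r}V(y)>0$ for every $r>0$. Let $(a_*,\phi_*)$ be a homogeneous solution with $(\phi_*,\p_t\phi_*)\to0$ as $t\to\infty$.

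Then all smooth data sufficiently close to those of $(a_*,\phi_*)$ in $\R\times H^2\times H^1$ give rise to global classical solutions, and each of these which is not homogeneous is radiation dominated.
\end{theorem}

Thus for $n\ge3$ Turner's law is destroyed by \emph{every} small nonconstant perturbation. The proof is in Section \ref{sec:near}.

\subsection{Further remarks}

Parts of the picture in \cite{LA1} are not addressed here. We do not treat non-integer exponents $n<3$. The range $1<n<2$ appears to need a different idea, since there the condensate decays more slowly than radiation. For flattened potentials we do not treat data far from the homogeneous ones. Our constants depend on the size of the box, so we do not recover the estimate in \cite{LA1} for the number of $e$-folds before radiation dominates. Finally, \eqref{FKG} neglects perturbations of the metric, as do the simulations.

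\section{Flat spacetime: Weak coupling analysis}\label{sec:weak}

In this section we work in $\R^{1+3}$, with $\Box:=-\p_0^2+\Delta$, and $\p$ denotes the full spacetime gradient. Cubes are closed and four-dimensional, with sides parallel to the axes. We write $kQ$ for the cube concentric with $Q$ and $k$ times as wide, $F_Q$ for the mean of $F$ over $Q$, and $Q_0:=[-\frac12,\frac12]^4$.

\begin{lemma}\label{weaklemma}
Let $u\in C^2(5Q_0)$ and $0\le F\in C^1(5Q_0)$, and set
\[
f:=\Box u,\qquad e:=1+u^2+|\p u|^2+F .
\]
Suppose that $\int_{5Q_0}e\le B$, and that for some $\eps>0$ the pointwise inequalities
\begin{equation}\label{weakhyp}
|f|+|\p F-f\,\p u|\le\eps e,\qquad uf\ge3F-\eps e
\end{equation}
hold. Then $\int_{Q_0}F\le C\eps^{1/50}$, where $C$ depends only on $B$.
\end{lemma}

The model case is $\Box u=\lambda|u|^{2n-2}u$ with $F=\lambda|u|^{2n}/2n$, $n\ge2$, and small coupling $\lambda$. There \eqref{weakhyp} holds with $\eps=C_n\lambda^{1/2n}$.

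We use the following case of \cite[Theorem 2.3]{Serre1}. If $S$ is a smooth, compactly supported field of positive semidefinite symmetric $4\times4$ matrices on $\R^4$, with row-wise divergence $\operatorname{Div}S$, then
\begin{equation}\label{serre}
\int(\det S)^{1/3}\le C\|\operatorname{Div}S\|_{L^1}^{4/3}.
\end{equation}
The first step compares the scales $1$ and $\ell$. It is essential that the constant is independent of $\ell$.

\begin{lemma}\label{onestep}
Let $\ell\le1/100$ be the reciprocal of an integer. Let $v\in C^2(3Q_0)$ have mean zero, let $0\le F\in C^1(3Q_0)$, and put $f:=\Box v$. Suppose that
\[
\int_{3Q_0}|\p v|^2+F\le81,\qquad
\int_{3Q_0}|f|+|\p F-f\,\p v|+(3F-vf)_+\le\ell^{10}.
\]
Subdivide $Q_0$ into cubes $Q$ of side $\ell$. Then $\sum_Q|Q|\,F_{5Q}^{4/3}\le C$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\Gamma:=\operatorname{diag}(-1,1,1,1)$, and raise indices with $\Gamma$. For a symmetric matrix $M$ define
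\[
q(M):=-\operatorname{tr}(\Gamma M),\qquad
T(M,F):=M+\big(\tfrac12q(M)-F\big)\Gamma .
\]
Both expressions are linear. If $M[v]:=(\p^\alpha v\,\p^\beta v)_{\alpha,\beta}$, then
\begin{equation}\label{identities}
\begin{aligned}
\p_\alpha T^{\alpha\beta}(M[v],F)&=\Box v\,\p^\beta v-\p^\beta F,\\
q(M[v])&=v\,\Box v-\tfrac12\Box(v^2).
\end{aligned}
\end{equation}

A bar will denote convolution with a standard nonnegative mollifier of radius $\ell^3$. On $\frac52Q_0$, the Poincar\'e and Cauchy--Schwarz inequalities give
\[
\|\bar v\|_{L^\infty}+\|\p\bar v\|_{L^\infty}\le C\ell^{-6},\qquad
\|\overline{v^2}-\bar v^2\|_{L^1}\le C\ell^6 .
\]
As in \cite{CET}, we form the covariance
\[
M:=\overline{M[v]}-M[\bar v].
\]
It is positive semidefinite by Jensen's inequality, and it is bounded in $L^1$. Applying \eqref{identities} to $v$ and to $\bar v$, we obtain
\begin{align}
\p_\alpha T^{\alpha\beta}(M,\bar F)&=\overline{f\p^\beta v-\p^\beta F}-\bar f\,\p^\beta\bar v,\label{divM}\\
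q(M)&=\overline{vf}-\bar v\bar f-\tfrac12\Box\big(\overline{v^2}-\bar v^2\big).\label{qM}
\end{align}
The right side of \eqref{divM} and the term $\bar v\bar f$ have $L^1$ norms $O(\ell^4)$.

Now fix a smooth probability density $\psi$ which is supported in $[-10,10]^4$ and positive on $[-5,5]^4$. Let $M_1$ and $F_1$ be the convolutions of $M$ and $\bar F$ with $\ell^{-4}\psi(\cdot/\ell)$. This kernel is $O(\ell^{-4})$ and its second derivatives are $O(\ell^{-6})$. Hence \eqref{qM} yields the pointwise bound
\[
q(M_1)\ge3F_1-C_1\quad\text{on }2Q_0,
\]
with an absolute constant $C_1>0$. Set
\[
M_2:=M_1+C_1\operatorname{diag}(5,1,1,1),\qquad S:=T(M_2,F_1).
\]
Then $M_2$ is positive definite and $q(M_2)\ge3F_1+C_1$. Thus $S=M_2+\sigma\Gamma$, where
\[
\sigma:=\tfrac12q(M_2)-F_1>\tfrac12F_1 .
\]

At each point we may diagonalize $M_2$ and $\Gamma$ simultaneously. That is, there is a matrix $L$ with $L\Gamma L^T=\Gamma$ and $LM_2L^T=\operatorname{diag}(r_0,r_1,r_2,r_3)$, where all $r_\alpha>0$. This change of basis preserves $q$ and determinants, so $r_0\ge q(M_2)\ge2\sigma$. Since
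\[
LSL^T=\operatorname{diag}(r_0-\sigma,\ r_1+\sigma,\ r_2+\sigma,\ r_3+\sigma),
\]
the matrix $S$ is positive definite and $\det S\ge\sigma^4\ge(F_1/2)^4$.

Both $S$ and $\operatorname{Div}S$ are bounded in $L^1(2Q_0)$. Applying \eqref{serre} to $\zeta S$, where $\zeta\ge0$ is a cutoff supported in $2Q_0$ and equal to $1$ on $Q_0$, we find that $\int_{Q_0}F_1^{4/3}\le C$. Finally, $F_{5Q}\le CF_1(x)$ for all $x\in Q$ by the choice of $\psi$. The lemma follows.
\end{proof}

We now iterate, in the spirit of Gehring's lemma \cite{Gehring}. Each step costs a factor that does not depend on $\ell$, and this is negligible compared with the ratio of scales when $\ell$ is small.

\begin{proof}[Proof of Lemma \ref{weaklemma}]
Put $\theta:=\eps^{1/50}$. We may assume that $\theta$ is small depending on $B$. Let $\ell$ be the reciprocal of an integer with $c_1\theta^4/2\le\ell\le c_1\theta^4$, where $c_1$ is a small absolute constant to be fixed below.

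Let $\mathcal G$ be the set of $x\in Q_0$ such that $F_Q\ge\theta e_Q$ for every cube $Q$ of side at most $4$ centered at $x$. By the Besicovitch covering theorem,
\begin{equation}\label{besicovitch}
\int_{Q_0\setminus\mathcal G}F\le C\theta .
\end{equation}
If a cube $Q\subset Q_0$ contains a point $x\in\mathcal G$, then the cube centered at $x$ and four times as wide lies between $3Q$ and $5Q$. Hence
\begin{equation}\label{fraction}
e_{3Q}\le(5/3)^4\theta^{-1}F_{5Q}.
\end{equation}

Subdivide $Q_0$ repeatedly, so that the cubes of generation $k$ have side $\ell^k$. Call such a cube $Q$ \emph{light} if
\[
e_{3Q}\le\theta^{-3}\ell^{-k},
\]
and \emph{heavy} otherwise. Let $\mathcal Q_k$ consist of the cubes of generation $k$ which meet $\mathcal G$ and all of whose strict ancestors are light. Put
\[
\Sigma_k:=\sum_{Q\in\mathcal Q_k}|Q|\,e_{3Q}^{4/3},
\]
so that $\Sigma_0\le C$.

If $Q'$ is a child of a light cube $Q$ of generation $k$, then $3Q'\subset3Q$, and the Poincar\'e inequality gives
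\[
|u_{3Q'}-u_{3Q}|\le C\ell^{-2}\ell^ke_{3Q}^{1/2}\le C\ell^{-2}\theta^{-3/2}\ell^{k/2}.
\]
Summing over ancestors, we see that
\begin{equation}\label{means}
|u_{3Q}|\le\Lambda:=C\ell^{-2}\theta^{-3/2}\quad\text{for all }Q\in\mathcal Q_k\text{ and all }k .
\end{equation}

Let $Q\in\mathcal Q_k$ be light, with center $x_Q$ and side $r=\ell^k$. On $3Q_0$ consider the functions
\[
v(x):=\frac{u(x_Q+rx)-u_{3Q}}{r\,e_{3Q}^{1/2}}\qquad\text{and}\qquad\frac{F(x_Q+rx)}{e_{3Q}} .
\]
They satisfy the first hypothesis of Lemma \ref{onestep}. By \eqref{weakhyp} and \eqref{means}, the integral in the second hypothesis is at most
\[
C\eps\big(re_{3Q}^{1/2}+r+1+\Lambda\big)\le C\eps\Lambda\le C\theta^{1/2}\ell^{10}\le\ell^{10}.
\]
So the lemma applies, and gives $\sum_{Q'}|Q'|F_{5Q'}^{4/3}\le C|Q|e_{3Q}^{4/3}$, where $Q'$ ranges over the children of $Q$. Together with \eqref{fraction} this shows that
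\[
\Sigma_{k+1}\le C_2\theta^{-4/3}\Sigma_k
\]
with an absolute constant $C_2$. We fix $c_1$ so that $C_2c_1^{1/3}\le\frac12$. Then $\ell^{k/3}\Sigma_k\le C2^{-k}$. A heavy cube $Q$ of generation $k$ satisfies $e_{3Q}\le\theta\ell^{k/3}e_{3Q}^{4/3}$, and therefore
\begin{equation}\label{heavy}
\sum_k\ \sum_{Q\in\mathcal Q_k\text{ heavy}}\int_QF\le C\theta\sum_k\ell^{k/3}\Sigma_k\le C\theta .
\end{equation}

These heavy cubes cover $\mathcal G$. Otherwise some $x\in\mathcal G$ would lie in a nested sequence of light cubes of all generations, and $|u(x)|\le\Lambda$ by \eqref{means}. Then \eqref{weakhyp} would give
\[
3F(x)\le\eps(1+\Lambda)e(x)<3\theta e(x),
\]
whereas $F\ge\theta e$ on $\mathcal G$ by continuity. The lemma now follows from \eqref{besicovitch} and \eqref{heavy}.
\end{proof}

\section{Expansion: A priori decay}\label{sec:apriori}

To prove the three theorems together we need estimates that are uniform over a class of potentials. Fix $A\ge6$. We call $V$ \emph{admissible} if it is convex, of class $C^6$, positive away from $0$, and satisfies $V(1)\ge1/A$ and
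\begin{align}
&yV'(y)\ge4V(y),\quad V(-y)+\sum_{j=1}^4|y^jV^{(j)}(y)|\le AV(y)&&\text{for all }y,\label{adm1}\\
&yV'(y)\ge5V(y),\quad V(y)\le Ay^6&&\text{for }|y|\le1.\label{adm2}
\end{align}
The monomials with $n\ge3$ are admissible for suitable $A$. Integrating \eqref{adm1} gives
\begin{equation}\label{doubling}
\lambda^4V(y)\le V(\lambda y)\le\lambda^AV(y)\quad\text{for }\lambda\ge1 .
\end{equation}
In particular $V(y)\ge A^{-2}\min(|y|^A,y^4)$, and $V(y)\le A\lambda^Ay^6$ whenever $\lambda\ge\max(1,|y|)$.

From now on $C$ depends only on $A$ and on an upper bound for $\rho(0)+a_0+a_0^{-1}$, and $\delta>0$ depends only on $A$. Both may change from one occurrence to the next.

Write $\rho=K+G+U$ for the kinetic, gradient and potential parts of the energy, and put $Y:=\av{\phi\phi_t}$. For any $V\ge0$, the field equation gives $\rho_t=-H(6K+2G)$, and
\begin{equation}\label{virial}
H_t=-K-\tfrac13G,\qquad Y_t=2K-2G-\av{\phi V'(\phi)}-3HY .
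\end{equation}
Thus $-3H^2\le H_t\le0$. It follows that $\rho$ is nonincreasing and stays positive, and that $a\to\infty$ for global solutions. Combining the two identities, we find that
\begin{equation}\label{Theta}
\Theta:=a^2\big(H+\tfrac16Y\big)\quad\text{obeys}\quad
\Theta_t=-\tfrac16a^2\big(HY+\av{\phi V'(\phi)-4V(\phi)}\big).
\end{equation}
Note also that $|Y|\le\sqrt{2K}\,\|\phi\|_2\le\sqrt6H\|\phi\|_2$.

\begin{lemma}\label{apriori}
Let $V$ be admissible, or let $V=y^4/4$. Then every classical solution satisfies $\rho\le Ca^{-4}$ and $\|\phi\|_2\le Ca^{-\delta}$ as long as it exists.
\end{lemma}

\begin{proof}
The lower bound for $V$ gives $\|\phi\|_2\le C\rho^{1/A}$. By \eqref{virial} we have $\int_0^t(K+G)\le3H(0)$, and then
\[
4\int_0^tU\le\int_0^t(2K+3H|Y|)+|Y(t)|+|Y(0)|\le C(1+\sqrt t).
\]
Since $\rho$ is nonincreasing, $t\rho(t)\le C(1+\sqrt t)$. Hence there is a time $t_0\le C$ after which $\|\phi\|_2\le1$. Before $t_0$ we have $a\le C$, and there is nothing to prove. After $t_0$ we have $\frac12a^2H\le\Theta\le2a^2H$, and \eqref{Theta} gives
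\begin{equation}\label{logTheta}
\frac{d\log\Theta}{d\log a}\le\|\phi\|_2 .
\end{equation}
This first yields $\Theta\le Ca$, so that $\rho\le Ca^{-2}$ and $\|\phi\|_2\le Ca^{-2/A}$. Using \eqref{logTheta} again we obtain $\Theta\le C$, which is the claim.
\end{proof}

For $V=y^4/4$ the last term of \eqref{Theta} vanishes, so \eqref{logTheta} holds with an absolute value on the left. Hence $\log\Theta$ converges at the rate $a^{-\delta}$. Since $3\Theta^2=a^4\rho\,(1+O(\|\phi\|_2))$, this proves \eqref{rate} with $R>0$ when $n=2$.

We next dispose of the existence statements. Introduce the conformal time $\eta:=\int_0^tdt/a$. Primes on functions of time denote $\eta$-derivatives, and
\[
h:=a'/a=aH .
\]
The field equation becomes
\begin{equation}\label{conformal}
\phi''+2h\phi'-\Delta\phi+a^2V'(\phi)=0 .
\end{equation}
Since $\rho$ stays positive, this is a semilinear wave equation coupled to an ODE, with locally Lipschitz nonlinearity. By the energy method it is locally well-posed in $H^2\times H^1$. For $V\in C^6$, smooth data give a classical solution which persists as long as this norm is bounded.

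On a bounded interval of $t$, the quantities $a,h,h'$ and the $H^1\times L^2$ norm are bounded. If $|V''(y)|\lesssim1+y^2$, then
\[
\|V''(\phi)\nabla\phi\|_2\lesssim(1+\|\phi\|_6^2)\|\phi\|_{H^2},
\]
and Gronwall's inequality shows that the solution is global. This covers $n=2$ and the potentials \eqref{truncated}.

For $n=3$, the function $v=a^{1/2}\phi$ solves
\[
v''+v'+(1-\Delta)v+v^5=\varphi,
\]
where $\varphi$ is a combination of $v$ and $v'$ with bounded coefficients. Savostianov and Zelik \cite[Theorem 1.1]{SZ} proved that this equation on $\T^3$ is globally well-posed in the class of finite energy solutions lying locally in $L^4L^{12}$. They also bound that norm on unit time intervals in terms of the initial $H^1\times L^2$ norm and $\|\varphi\|_{L^1L^2}$. Since $\|\phi^4\nabla\phi\|_2\le\|\phi\|_{12}^4\|\nabla\phi\|_6$, Gronwall's inequality again shows that the solution is global.

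\section{Energy transfer: The condensate}\label{sec:cond}

In this section $V$ is admissible and $(a,\phi)$ is a classical solution, not necessarily global. We write
\[
\phi=b+\chi/a,\qquad b:=\av\phi,
\]
and we put $m:=a\rho^{1/3}$. Lemma \ref{apriori}, \eqref{virial} and Jensen's inequality give
\begin{equation}\label{basic}
\begin{gathered}
h\le C/a,\qquad|h'|+|a''/a|\le4h^2,\qquad m\le Ca^{-1/3},\qquad m^3=3ah^2\le Ch,\\
|b|\le Ca^{-\delta},\qquad|b'|\le\sqrt6\,h,\qquad V(b)\le\rho .
\end{gathered}
\end{equation}
Errors of size $ha^{-\delta}$ will be harmless, because $h\,d\eta=d\log a$.

For $z\in\R$ and $y:=z/a$ define
\begin{align*}
W(\eta,z)&:=a^4\big[V(b+y)-V(b)-V'(b)y\big]\ge0,\\
D(\eta,z)&:=a^4\big[V'(b+y)-V'(b)-V''(b)y\big],\\
P(\eta,z)&:=a^4V(y).
\end{align*}
A direct computation gives
\begin{equation}\label{Weta}
W_\eta=h(4W-zW_z)+b'D .
\end{equation}
Inside averages and in the equations below, these functions are evaluated at $z=\chi$. By \eqref{conformal},
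\begin{gather}
b''+2hb'+a^2V'(b)+a^{-2}\av D=0,\label{beq}\\
-\chi''+\Delta\chi=g:=W_z-\av{W_z}-\frac{a''}a\chi .\label{chieq}
\end{gather}
The rescaled energies of the condensate and the fluctuation are
\[
E_0:=a^4\big(\tfrac12b_t^2+V(b)\big),\qquad
E:=\big\langle\tfrac12\chi'^2+\tfrac12|\nabla\chi|^2+W\big\rangle .
\]
We have $\chi'=a^2(\phi_t-b_t)+h\chi$, $\av W=a^4(U-V(b))$ and $\|\chi\|_2\le\|\nabla\chi\|_2$. Hence $E(0)$ is comparable to $\mathcal I$, and
\begin{equation}\label{split}
a^4\rho=E_0+E+O(hE),\qquad E\le Ca^2h^2\le C .
\end{equation}
From \eqref{Weta}--\eqref{chieq} we obtain the energy identities
\begin{align}
E_0'&=ha^4\big(4V(b)-b_t^2\big)-X,\label{E0prime}\\
E'&=\frac{a''}a\av{\chi\chi'}+h\av{4W-\chi W_z}+X,\label{Eprime}
\end{align}
in which $X:=b'\av D$ is the rate of transfer from the condensate to the fluctuation.

\begin{lemma}\label{pointwise}
For all $z$ (with $P/|z|:=0$ at $z=0$),
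\begin{gather}
W+|zW_z|\le C(P+m^2z^2),\qquad P\le C(W+m^2z^2),\label{pw1}\\
zW_z\ge3W-Cm^2z^2,\label{pw2}\\
|D|\le C\Big(z^2+\frac{aP}{|z|}\Big),\qquad
\big|D-\tfrac12a^2V'''(b)z^2\big|\le C\Big(m|z|^3+\frac{aP}{|z|}\Big),\label{pw3}\\
P/|z|\le Ca^{-1/2}(z^2+P).\label{pw4}
\end{gather}
Moreover,
\begin{equation}\label{pw5}
\av{aP/|\chi|}\le Ca^{-\delta}E .
\end{equation}
\end{lemma}

\begin{proof}
Let $L\ge2$ be a large constant depending on $A$. Suppose first that $|y|>L|b|$. By \eqref{adm1} and \eqref{doubling}, $V(b+y)$ is comparable to $V(y)$ uniformly in $L$, and
\[
|V^{(j)}(b)y^j|\le CL^{j-4}V(y)\quad\text{for }0\le j\le3 .
\]
Hence $W=a^4V(b+y)(1+O(L^{-3}))$, and
\[
a^4V(b+y)\Big(\frac{4L}{L+1}-O(L^{-3})\Big)\le zW_z\le CP .
\]
Also $|D|+a^2|V'''(b)|z^2\le Ca^4V(y)/|y|=CaP/|z|$. Fixing $L$ large, we obtain \eqref{pw1}--\eqref{pw3} in this case.

Now suppose that $|y|\le L|b|$. For bounded $s$ we have $V(s)\le Cs^6$, so \eqref{adm1} gives
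\begin{equation}\label{derivs}
|V^{(j)}(s)|\le CV(s)^{1-j/6}\quad\text{for }j\le4 .
\end{equation}
For $|s|\le(L+1)|b|$ we also have $V(s)\le CV(b)\le C\rho$, and therefore
\begin{equation}\label{derivs2}
a^2|V''(s)|\le Cm^2,\qquad a^2|V'''(s)|\le Cah\le C,\qquad a|V''''(s)|\le Cm .
\end{equation}
Taylor's formula now gives \eqref{pw1}--\eqref{pw3}.

If $|y|\ge a^{-1/2}$, then $|z|\ge a^{1/2}$ and \eqref{pw4} is clear. Otherwise $P/|z|\le Ca^3|y|^5\le Ca^{-1/2}z^2$.

For \eqref{pw5}, we split at $|y|=\lambda\ge1$ to obtain
\[
aP/|z|\le C\lambda^Aa^{-1}|z|^5+\lambda^{-1}P .
\]
By Sobolev embedding $\av{|\chi|^5}\le CE^{5/2}\le CE$, and $\av P\le CE$ by \eqref{pw1}. It remains to choose $\lambda=\max(1,a^{1/(A+1)})$.
\end{proof}

In particular $\av{|D|}\le CE$, and \eqref{Eprime} gives the crude bound
\begin{equation}\label{crude}
|E'|\le ChE .
\end{equation}
The coefficient $h$ is not integrable. However, the main part of $X$ is a total derivative, which can be removed as in the method of normal forms \cite{Shatah}.

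\begin{lemma}\label{exchange}
There is a function $N(\eta)$ with
\[
|N|\le Ca^{-\delta}E,\qquad|X-N'|\le Cha^{-\delta}E .
\]
\end{lemma}

\begin{proof}
Put $\mu:=a^2V''(b)$ and $\gamma:=a^2V'''(b)b'$. Then
\[
\mu'=2h\mu+\gamma,\qquad 0\le\mu\le Cm^2,\qquad|\gamma|\le Ch .
\]
By \eqref{pw3}, \eqref{pw5} and $\av{|\chi|^3}\le CE$,
\[
X=\tfrac12\gamma\|\chi\|_2^2+O(ha^{-\delta}E).
\]
From \eqref{beq}, \eqref{split} and \eqref{derivs} we have $|b''|\le C(h^2+a^2\rho^{5/6})\le Ca^2\rho^{5/6}$. Therefore
\[
|\gamma'|=\big|2h\gamma+a^2V''''(b)b'^2+a^2V'''(b)b''\big|\le C(h^2+m^4).
\]
By \eqref{pw1}, \eqref{pw5} and \eqref{split},
\[
\|g\|_1\le C(m^2+h^2)E^{1/2}+Ca^{-1}E\le C(m^2+h)E^{1/2}.
\]

Let $\mathcal K:=(-\Delta)^{-1}$, acting on functions of mean zero. It maps $L^2$ to $L^\infty$. Define
\[
I:=\tfrac12\av{\chi^2+\chi'\mathcal K\chi'},\qquad J:=\av{\chi'\mathcal K\chi},
\]
both of which are $O(E)$. By \eqref{chieq},
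\[
I'=-\av{g\,\mathcal K\chi'},\qquad J'=2I-2\|\chi\|_2^2-\av{g\,\mathcal K\chi},
\]
and the two terms containing $g$ are $O((m^2+h)E)$. For $N:=\frac12\mu I-\frac14\gamma J$ we thus have $|N|\le C(m^2+h)E$, and
\[
N'-\tfrac12\gamma\|\chi\|_2^2=h\mu I+\tfrac12\mu I'-\tfrac14\gamma'J+\tfrac14\gamma\av{g\,\mathcal K\chi}
=O\big((h^2+m^4)E\big).
\]
Since $h^2+m^4\le Cha^{-1/3}$ by \eqref{basic}, the lemma follows.
\end{proof}

We can now show that the condensate decays faster than radiation, whatever the size of the fluctuation.

\begin{lemma}\label{condensate}
We have $E_0\le Ca^{-\delta}$.
\end{lemma}

\begin{proof}
Since $E_0\le C$, we may assume that $a$ is so large that $|b|\le1$. Let $Z:=a^4Hbb_t$. Then $|Z|\le C|b|\le Ca^{-\delta}$, and by \eqref{beq},
\begin{align*}
Z'&=ha^4\big(b_t^2-bV'(b)\big)-hb\av D+h(1+H_t/H^2)Z\\
&\le ha^4\big(b_t^2-5V(b)\big)+Cha^{-\delta},
\end{align*}
where we used \eqref{adm2}. The function $\widetilde E_0:=E_0+N+\frac67Z$ differs from $E_0$ by $O(a^{-\delta})$. By \eqref{E0prime} and Lemma \ref{exchange},
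\[
\widetilde E_0'\le-ha^4\big(\tfrac27V(b)+\tfrac17b_t^2\big)+Cha^{-\delta}\le-\tfrac27h\widetilde E_0+Cha^{-\delta}.
\]
Taking $\delta<\frac27$, multiplying by $a^{2/7}$ and integrating, we obtain the claim.
\end{proof}

\section{Energy transfer: The fluctuation}\label{sec:fluct}

We now prove \eqref{rate} and \eqref{twosided} for every admissible $V$, which will complete the proof of Theorem \ref{thm:main}. Let the solution be global. Since $a\to\infty$ and $a'=ah\le C$, the conformal time ranges over all of $[0,\infty)$.

If $\mathcal I=0$, then $E\equiv0$ by \eqref{crude}, and the claim holds with $R=0$ by \eqref{split} and Lemma \ref{condensate}. Assume then that $\mathcal I>0$, so that $E>0$ at all times. By \eqref{basic} and \eqref{crude}, each of $a$, $h$, $E$ varies by at most a bounded factor over any interval of $\eta$ of length $5$.

Set $\widetilde E:=E-N$. There is a constant $a_1\le C$ such that $a\ge a_1$ implies $\eta\ge2$ and $|N|\le E/2$. In this range \eqref{Eprime}, \eqref{pw1} and Lemma \ref{exchange} give
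\begin{equation}\label{logE}
|(\log\widetilde E)'|\le Ch\Big(a^{-\delta}+\frac{\av W}E\Big).
\end{equation}
The last term is the fraction of the energy of the fluctuation that is potential. We control it with Lemma \ref{weaklemma}.

\begin{lemma}\label{potential}
For every $\eta_0\ge2$,
\[
\int_{\eta_0}^{\eta_0+1}\av W\,d\eta\le Ca(\eta_0)^{-1/100}E(\eta_0).
\]
\end{lemma}

\begin{proof}
Let $\kappa:=E(\eta_0)^{1/2}\le C$. On $[\eta_0-2,\eta_0+3]\times\R^3$ consider the spatially periodic functions
\[
u:=\chi/\kappa,\qquad F:=W(\eta,\chi)/\kappa^2,\qquad f:=\Box u=g/\kappa,
\]
and let $e:=1+u^2+|\p u|^2+F$. Then $\av e\le C$, and $\chi^2+P\le C\kappa^2e$ by \eqref{pw1}. We check \eqref{weakhyp}.

By \eqref{pw1} and \eqref{pw4},
\[
|W_z|\le Cm^2\kappa|u|+Ca^{-1/2}\kappa^2e\le Ca^{-1/2}\kappa e .
\]
Hence $g=W_z+g_0$ with $|g_0|\le Ca^{-1/2}\kappa(1+|u|)$, and $|f|\le Ca^{-1/2}e$.

By \eqref{Weta}, Lemma \ref{pointwise} and $ah\le C$,
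\[
|W_\eta|\le Ch(P+\chi^2)+CP/|\chi|\le Ca^{-1/2}\kappa^2e .
\]
In $\p F-f\p u$ the terms containing $W_z$ cancel, so
\[
|\p F-f\,\p u|\le\kappa^{-2}\big(|W_\eta|+|g_0||\p\chi|\big)\le Ca^{-1/2}e .
\]

Finally, \eqref{pw2} gives
\[
uf=\kappa^{-2}\chi(W_z+g_0)\ge3F-Ca^{-1/2}e .
\]
Thus \eqref{weakhyp} holds with $\eps=Ca(\eta_0)^{-1/2}$. We cover $[\eta_0,\eta_0+1]\times[0,2\pi]^3$ by $7^3$ unit cubes and apply Lemma \ref{weaklemma} to each.
\end{proof}

Summing over unit intervals, we conclude that for $\eta_0\ge2$,
\[
\int_{\eta_0}^\infty h\,\frac{\av W}E\,d\eta\le C\int_{\eta_0}^\infty ha^{-1/100}\,d\eta\le Ca(\eta_0)^{-1/100}.
\]
By \eqref{logE}, $\log\widetilde E$ therefore converges to a finite limit $\log R$, and
\[
|\log E-\log R|\le Ca^{-\delta}\quad\text{for }a\ge a_1 .
\]
While $a\le a_1$, the bound \eqref{crude} shows that $E$ is comparable to $E(0)$, and so to $\mathcal I$. This proves \eqref{twosided}. The estimate \eqref{rate} then follows from \eqref{split} and Lemma \ref{condensate}.
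\qed

\section{Weak solutions}\label{sec:weaksol}

We turn to Theorem \ref{thm:weak}. We first check that the potentials \eqref{truncated} are admissible with $A$ independent of $j$. The function
\[
k(y):=\frac{yV_j'(y)}{V_j(y)}=4+\frac{2(n-2)}{1+y^2/j^2}
\]
lies in $(4,2n]$, and is at least $5$ for $|y|\le1$. Since $yk'\ge-2k$, we have
\[
y^2V_j''=(k^2-k+yk')V_j\ge k(k-3)V_j\ge0,
\]
so $V_j$ is convex. The derivative bounds in \eqref{adm1} are independent of $j$ by scaling, and the remaining conditions are clear.

By Section \ref{sec:apriori} the solutions $(a_j,\phi_j)$ are global. We have $V_j\to V$ pointwise, $V_j\le V$ and $|V_j'(y)|\le|y|^{2n-1}$. Hence $\rho_j(0)\to\rho(0)$ and $\mathcal I_j\to\mathcal I$. By Section \ref{sec:fluct}, there are numbers $R_j$ such that
\begin{equation}\label{uniform}
|3a_j^4H_j^2-R_j|\le Ca_j^{-\delta},\qquad C^{-1}\mathcal I_j\le R_j\le C\mathcal I_j,
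\end{equation}
with $C$ and $\delta$ independent of $j$.

The functions $H_j$ are bounded and uniformly Lipschitz, and $(\phi_j,\p_t\phi_j)$ is bounded in $H^1\times L^2$ on bounded time intervals. By the Arzel\`a--Ascoli theorem, a subsequence converges as stated. Given any convergent subsequence, we refine it so that $\phi_j\to\phi$ almost everywhere and $R_j\to R$.

Since $|V_j'|\le CV_j^{1-1/(2n)}$, the functions $V_j'(\phi_j)$ are bounded in $L^{2n/(2n-1)}_{\rm loc}$. They therefore converge to $V'(\phi)$ in $L^1_{\rm loc}$, and we may pass to the limit in the weak formulation of the field equation. Lower semicontinuity and Fatou's lemma give $\rho\le\lim\rho_j=3H^2$. Letting $j\to\infty$ in \eqref{uniform} completes the proof.
\qed

\section{Nearly homogeneous solutions}\label{sec:near}

\subsection{Proof of Theorem \ref{thm:near} for $n\ge3$}

Write $V(y)=c_0y^{2n}(1+\omega(y))$, where $\omega$ is smooth and $\omega(0)=0$. Let $\zeta$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $\zeta(y/r)\omega(y)$ is $O(r)$, and so is $y^j$ times its $j$th derivative. Hence
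\[
\widetilde V(y):=c_0y^{2n}\big(1+\zeta(y/r)\omega(y)\big)
\]
is admissible once $r>0$ is small. It agrees with $V$ on $[-r,r]$.

Choose $t_1$ so that $|\phi_*(t_1)|<r$ and $\rho_*(t_1)<\min\widetilde V(\pm r/2)$. By continuous dependence, solutions with nearby data exist up to $t_1$ and satisfy the same two inequalities there. We restart such a solution at $t_1$ with the potential $\widetilde V$, and drop the tilde. The estimates of Section \ref{sec:cond} hold uniformly in the data, and $V(b)\le\rho$ implies $|b|<r/2$.

Consider the higher energy
\[
E_2:=\tfrac12\big\langle|\nabla\chi'|^2+|\Delta\chi|^2+\mu|\nabla\chi|^2\big\rangle,
\]
which at time $t_1$ is as small as we please. Differentiating \eqref{chieq} in $x$ gives
\[
E_2'=\tfrac12\mu'\|\nabla\chi\|_2^2+\Big\langle\Big(\frac{a''}a-a^2\big(V''(\phi)-V''(b)\big)\Big)\nabla\chi\cdot\nabla\chi'\Big\rangle .
\]
Lemma \ref{condensate} shows that $a^2V(b)^{1/2}\le Ca^{-\delta}$. By \eqref{derivs}, this gives $|\mu'|\le Cha^{-\delta}$. As long as $E_2\le1$ we have $\|\chi\|_\infty\le C$, and then \eqref{derivs} also gives
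\[
a^2|V''(\phi)-V''(b)|\le Ca\big(V(b)^{1/2}+a^{-3}\big)|\chi|\le Ca^{-1-\delta}|\chi| .
\]
By \eqref{split},
\[
\|\chi\nabla\chi\|_2\le\|\chi\|_3\|\nabla\chi\|_6\le CE^{1/2}E_2^{1/2}\le CahE_2^{1/2}.
\]
Altogether $E_2'\le Cha^{-\delta}E_2$.

By Gronwall's inequality and continuity, $E_2$ never exceeds $C$ times its value at $t_1$, provided that this value is small. So the solution is global and $\|\phi-b\|_\infty<r/2$. Thus $|\phi|<r$, and $\phi$ solves the equation with the original potential.

If the original data are not constant, then neither are the data at $t_1$, by uniqueness backward in time. The result of Section \ref{sec:fluct} now shows that the solution is radiation dominated.
\qed

\subsection{The case $n=2$}

Since $V''$ is bounded, all smooth solutions are global. The hypotheses imply that $V(y)\ge c\min(y^4,1)$ for some $c>0$, and that $|yV'(y)-4V(y)|\le C|y|^5$. Here constants may depend on $V$ and on $(a_*,\phi_*)$. Whenever $\|\phi\|_2\le1$, the identity \eqref{Theta} gives
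\begin{equation}\label{quartic}
\Big|\frac{d\log\Theta}{d\log a}\Big|\le C\Big(\|\phi\|_2+\frac{\av{|\phi|^5}}\rho\Big),\qquad
3\Theta^2=a^4\rho\,\big(1+O(\|\phi\|_2)\big).
\end{equation}

For the homogeneous solution, the right side of the inequality is $O(\rho_*^{1/4})$ at late times, and so tends to zero. As in Lemma \ref{apriori}, this first gives $\rho_*\le Ca_*^{-2}$, and then $a_*^4\rho_*\to R_*$ for some $R_*\in(0,\infty)$.

Now consider any solution, at a time when $a$ is large and
\begin{equation}\label{boot}
\tfrac12R_*\le a^4\rho\le2R_* .
\end{equation}
Then $\|\phi-b\|_{H^1}\le C/a$. By Chebyshev's inequality there is a point at which $|\phi-b|\le C/a$ and $V(\phi)\le3\rho$, and it follows that $|b|\le C/a$. Hence $\|\phi\|_5\le C/a$, and the right side of the inequality in \eqref{quartic} is $O(1/a)$.

Choose $t_1$ so that $a_*(t_1)$ is large and $a_*^4\rho_*(t_1)$ is close to $R_*$. The same then holds for solutions with nearby data. For these, \eqref{quartic} and a continuity argument show that \eqref{boot} persists for all $t\ge t_1$, and that $\log\Theta$ converges. They are therefore radiation dominated, and Theorem \ref{thm:near} is proved.
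\qed

\end{document}
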